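\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cc}{\mathcal C}
\newcommand{\ch}{\mathcal H}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{ThH}{Theorem H}

\begin{document}

\title[Entropy numbers and a Blaschke-type condition]
{A Blaschke-type condition for perturbed Banach space contractions
and application to Volterra recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a contraction on a Banach space and $K$ a compact operator
with entropy numbers $O(n^{-1/p})$. We show that $T+K$ has $O(t^{-q})$
eigenvalues of modulus greater than $1+t$, where $q=2/(2-p)$ for $p<1$
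and $q=p+1$ for $p\ge1$, and that this order is attained for every $p$.
This settles a question of M.~Hansmann, who proved the bound with
$q=p+1$ for all $p$. The result is applied to Volterra recurrences with
operator coefficients.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{h2} Hansmann estimates how many eigenvalues a compact
perturbation can push out of the unit disk. To state his result, let $X$
be a complex Banach space with closed unit ball $B_X$, let $\|T\|\le1$,
and let $K$ be compact. The entropy number $e_n(K)$ is the infimum of
those $\ep$ for which $K(B_X)$ can be covered by $2^{n-1}$ balls of
radius $\ep$. Put
$$
\|K\|_{p,\infty}=\sup_n n^{1/p}e_n(K),\qquad \|K\|_p^p=\sum_n e_n(K)^p .
$$
The spectrum of $T+K$ in $\{|\la|>1\}$ is a set $\Sigma$ of isolated
eigenvalues, which we always repeat according to algebraic multiplicity.
Let $N(t)$ be the number of $\la\in\Sigma$ with $|\la|>1+t$.

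\begin{ThH}
For every $p>0$,
\begin{equation}\label{H}
N(t)\le C(p)\,\|K\|_{p,\infty}^p\,t^{-p-1},\qquad 0<t\le1 .
\end{equation}
In particular, $(e_n(K))\in\ell_{p,\infty}$ implies
$(|\la|-1)_{\la\in\Sigma}\in\ell_{p+1,\infty}$.
\end{ThH}

This theorem improves on earlier bounds of Demuth, Hanauska, Hansmann and
Katriel \cite{dhhk} and of Hansmann \cite{h1}, which have the same
exponent and stronger hypotheses. If $X$ is a Hilbert space and $p>1$,
the index $p+1$ can be replaced by $p$ \cite{h2}. Whether it can be
lowered in general is left open in \cite[Section 1]{h2}. Diagonal
operators show that the index is at least $p$, and a rank one
perturbation of the shift on $\ell_1$ from \cite{dhhk} shows that it is at
least $1$. We know of no published result which narrows the gap between
$\max(p,1)$ and $p+1$.

The answer turns out to change at $p=1$. Put
$$
q(p)=\frac{2}{2-p}\quad(0<p<1),\qquad\qquad q(p)=p+1\quad(p\ge1).
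$$
This function is continuous and increasing, and $q(p)<p+1$ for $p<1$.
Our first result improves Theorem H in that range.

\begin{theorem}\label{t1}
Let $0<p<1$ and $q=q(p)$. Let $T$ be a contraction and $K$ a compact
operator on a complex Banach space.

$(i)$ If $\|K\|_{p,\infty}<\infty$, then
\begin{equation}\label{weak}
N(t)\le C(p)\,\|K\|_{p,\infty}^{pq}\,t^{-q},\qquad 0<t\le 1.
\end{equation}

$(ii)$ If $\|K\|_p<\infty$, then
\begin{equation}\label{strong}
\sum_{\la\in\Sigma}\min(|\la|-1,\,1)^q\le C(p)\,\|K\|_p^{pq}.
\end{equation}
\end{theorem}

No further improvement is possible, either of Theorem \ref{t1} for $p<1$
or of Theorem H for $p\ge1$.

\begin{theorem}\label{t2}
For every $p>0$ there are a complex Banach space, an operator $T$ with
$\|T\|=1$, a compact operator $K$ with $\|K\|_{p,\infty}<\infty$, and
$c>0$ such that
$$
N(t)\ge c\,t^{-q(p)}\qquad\text{for all sufficiently small } t>0 .
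$$
\end{theorem}

Together these give a complete answer.

\begin{theorem}\label{t3}
For $p,\alpha>0$ the following are equivalent, where $(a)$ and $(b)$ are
required for all $X$, $T$ and $K$ as above:

$(a)$ $(e_n(K))\in\ell_{p,\infty}$ implies
$(|\la|-1)_{\la\in\Sigma}\in\ell_{\alpha,\infty}$;

$(b)$ $(e_n(K))\in\ell_p$ implies
$\sum_{\la\in\Sigma}(|\la|-1)^\alpha<\infty$;

$(c)$ $\alpha\ge q(p)$.
\end{theorem}

An arbitrary bounded operator $T\ne0$ is covered after division by
$\|T\|$.

The proof of Theorem \ref{t1} resembles the scheme by which Favorov and
Golinskii \cite{fg} extended the Blaschke-type condition of \cite{bgk}
and applied it to contractions in Hilbert space. There one exhausts the domain
by level sets of the distance to the singular set, bounds the Green
potential of the zeros on each of them, and integrates over the level by
the layer cake formula; here we apply Jensen's formula on concentric
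disks. The use of a finite rank perturbation determinant
that varies with the domain comes from \cite{dhhk}. What is new is that
for each level we also choose a Euclidean structure, by a minimax
argument, in which Parseval's identity controls the mean of the
determinant. The examples in Theorem \ref{t2} are block versions of the
perturbed shift of \cite{dhhk}, with specially constructed norms.

Section \ref{s1} contains the proofs. Section \ref{s2} deals with
Volterra recurrences, and includes an extremal example in $C[0,1]$.

\section{Proof of the main results}\label{s1}

Below $C$ and $c$ stand for positive constants which depend only on $p$
and on auxiliary exponents, never on a dimension. We write $\ell_2^d$ for
Euclidean $\C^d$, and $|\cdot|$ for its norm.

Let $0<p<1$, $q=q(p)$, and $0<\|K\|_{p,\infty}<\infty$. Put
$$
\varphi(s)=\sum_n\log(1+s\,e_n(K)),\qquad \psi(s)=s^{-p}\varphi(s).
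$$
The integral $\gamma=\int_0^\infty\log(1+x^{-1/p})\,dx$ is finite.
Comparison of the sum with an integral, and termwise integration, give
\begin{equation}\label{psi}
\psi(s)\le\gamma\|K\|_{p,\infty}^p,\qquad
\int_0^\infty\psi(s)\,\frac{ds}s=\frac\gamma p\,\|K\|_p^p .
\end{equation}
For $\tau>0$ define
$$
\Phi(\tau)=\max\{x\ge0:\ x\le2\varphi(4\sqrt{\tau x})\},\qquad
s(\tau)=4\sqrt{\tau\Phi(\tau)} .
$$
The function $\Phi$ is finite, positive and nondecreasing. It satisfies
$\Phi\le 8\psi(s(\tau))(\tau\Phi)^{p/2}$, that is,
\begin{equation}\label{Phi}
\Phi(\tau)\le\bigl(8\psi(s(\tau))\bigr)^q\,\tau^{q-1}.
\end{equation}

The first lemma supplies the Euclidean structure. Its variational step is
modelled on the proof of John's ellipsoid theorem. The convexity used in
it is known from information theory \cite{dc}.

\begin{lemma}\label{l1}
Let $Z_0\subset X$ be a finite-dimensional subspace, $Z=KZ_0$,
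$d=\dim Z\ge1$, and $\tau,\ep>0$. There is an isomorphism
$b:\ell_2^d\to Z$ with $\|b\|\le1$ such that, for every contraction $u$
from a Euclidean space into $Z_0$, the matrix $v=b^{-1}Ku$ satisfies
$$
\log\det(I+\tau vv^*)\le\Phi(\tau)+\ep .
$$
\end{lemma}

\begin{proof}
Fix bases in $Z_0$ and $Z$. Let $\cc(Z)$ be the set of matrices $bb^*$,
where $b$ is a contraction from a Euclidean space into $Z$. A matrix
$Q\ge0$ lies in $\cc(Z)$ if and only if $fQf^*\le\|f\|^2$ for all
functionals $f$ on $Z$, written as rows. So $\cc(Z)$ is compact and
convex. It contains invertible matrices, and it contains $yy^*$ whenever
$y\in Z$, $\|y\|\le1$. Define $\cc(Z_0)$ in the same way.

For invertible $Q=bb^*\in\cc(Z)$ and $P=uu^*\in\cc(Z_0)$, the quantity to
be estimated is
$$
\Psi(Q,P)=\log\det(Q+\tau KPK^*)-\log\det Q .
$$
It is continuous, and concave in $P$. It is convex in $Q$, because
$$
\log\det(Q+R)-\log\det Q=\int_0^1\tr R(Q+sR)^{-1}ds\qquad(R\ge0)
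$$
and matrix inversion is operator convex. By the minimax theorem \cite{si},
$\inf_Q\max_P\Psi=\max_P\inf_Q\Psi$. Hence it suffices to show that
$\inf_Q\Psi(Q,P)\le\Phi(\tau)$ for each fixed $P$.

Take an invertible $P_0\in\cc(Z_0)$, write $(P+P_0)/2=u_1u_1^*$ with
$\|u_1\|\le1$, and put $R=2\tau Ku_1u_1^*K^*$. Then $R$ is invertible and
$R\ge\tau KPK^*$. The function $\log\det(Q+R)-\log\det Q$ majorizes
$\Psi(Q,P)$ and tends to infinity as $\det Q\to0$. So it attains its
minimum $x$ over $\cc(Z)$ at an invertible matrix $Q=bb^*$. Pass to the
coordinates given by $b$. Then $Q=I$, and if $\mu_1\ge\dots\ge\mu_d$ are
the eigenvalues of $R$, we have $x=\sum\log(1+\mu_n)$.

Put $W=R(I+R)^{-1}$. For $\|y\|\le1$, the derivative of the minimized
function at $I$ in the direction $yy^*-I$ is $\tr W-|W^{1/2}y|^2$, and it
is nonnegative. Since $\tr W\le x$, the operator $W^{1/2}:Z\to\ell_2^d$
has norm at most $\sqrt x$.

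The singular values $s_n$ of $W^{1/2}Ku_1$ are given by
$2\tau s_n^2=\mu_n^2/(1+\mu_n)$. Let $\eta>e_n(K)$. The image of the unit
ball under $Ku_1$ is covered by $2^{n-1}$ balls of radius $2\eta$ with
centers in $Z$. Its image under $W^{1/2}$ is therefore covered by
$2^{n-1}$ Euclidean balls of radius $2\eta\sqrt x$. This image contains a
ball of radius $s_n$ and of complex dimension $n$. Comparing volumes, we
get $s_n^{2n}\le2^{n-1}(2\eta\sqrt x)^{2n}$, and so
$s_n^2\le8x\,e_n(K)^2$. Consequently
$$
\sqrt{1+\mu_n}-1\le\frac{\mu_n}{\sqrt{1+\mu_n}}\le4\sqrt{\tau x}\;e_n(K).
$$
It follows that $x\le2\varphi(4\sqrt{\tau x})$, whence $x\le\Phi(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We may assume $K\ne0$. The main step is the bound
\begin{equation}\label{jensen}
\sum_{\la\in\Sigma}\log^+(\rho|\la|)\le\frac12\,\Phi(\tau),\qquad
0<\rho<1,\quad \tau=\frac{\rho^2}{1-\rho^2}.
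\end{equation}
Let $E$ be the sum of the root subspaces of $T+K$ for $|\la|>1/\rho$. It is
finite-dimensional, and we may assume $E\neq0$. Then $KE\ne0$, since $T$
is a contraction. Put $l=\dim KE$. For an integer $n\ge1$ and $0<\ep<1$,
apply Lemma \ref{l1} to
$$
Z_0=E+\sum_{j=0}^{n-1}T^jKE .
$$
Let $\ch=b^{-1}(KE)$, and let $\Pi$ be the orthogonal projection onto
$\ch$. Taking $u$ of rank one in the lemma, we see that the norm of
$\Pi b^{-1}K:Z_0\to\ch$ is at most
$c_0=\tau^{-1/2}\exp\frac12(\Phi(\tau)+1)$. By the Hahn--Banach theorem,
applied to each coordinate, this operator extends to $J:X\to\ch$ with
$\|J\|\le c_0\sqrt l$. Note that this bound does not depend on $n$.

The finite rank operator $bJ$ coincides with $K$ on $E$. Hence each
$\la\in\Sigma$ with $|\la|>1/\rho$ is an eigenvalue of $T+bJ$ of at least
the same multiplicity. The perturbation determinant
$$
g(z)=\det(I-M(z)),\qquad M(z)=\sum_{j\ge0}z^{j+1}M_j,\quad
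M_j=JT^jb|_{\ch},
$$
is analytic in the unit disk, and $g(0)=1$. Its zeros are the reciprocals
of the eigenvalues of $T+bJ$ outside the closed disk, with the same
multiplicities \cite[Section 2.2]{dhhk}. By Jensen's formula, the
concavity of $\log\det$, and Parseval's identity,
\begin{align*}
\sum_{\la\in\Sigma}\log^+(\rho|\la|)
&\le\frac1{4\pi}\int_0^{2\pi}\log\det\bigl[(I-M)(I-M)^*\bigr](\rho e^{i\theta})\,d\theta\\
&\le\frac12\log\det\Bigl(I+\sum_{j\ge0}\rho^{2j+2}M_jM_j^*\Bigr).
\end{align*}
By the Cauchy--Schwarz inequality, the operator
$$
u:\ch^n\to Z_0,\qquad
u(\xi_0,\dots,\xi_{n-1})=\tau^{-1/2}\sum_{j<n}\rho^{j+1}T^jb\,\xi_j,
$$
is a contraction. The terms with $j<n$ in the last determinant add up to
$\tau\Pi vv^*\Pi$, where $v=b^{-1}Ku$. The remaining terms have total
trace at most $c_0^2l^2\tau\rho^{2n}$. Therefore the logarithm of that
determinant does not exceed $\Phi(\tau)+\ep+c_0^2l^2\tau\rho^{2n}$.
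Letting $n\to\infty$ and $\ep\to0$ proves \eqref{jensen}.

For $0<t\le1$ take $\rho=(1+t/2)^{-1}$. Then $\tau\le1/t$ and
$\log(\rho(1+t))\ge t/4$, so
\begin{equation}\label{count}
N(t)\le 2\,t^{-1}\Phi(1/t).
\end{equation}
Now \eqref{weak} follows from \eqref{Phi} and the first relation in
\eqref{psi}.

To prove \eqref{strong}, put $\sigma_j=s(4^j)$. The layer cake formula,
\eqref{count}, the monotonicity of $\Phi$, and \eqref{Phi} give
$$
\sum_{\la\in\Sigma}\min(|\la|-1,1)^q=q\int_0^1t^{q-1}N(t)\,dt
\le C\sum_{j\ge1}4^{j(1-q)}\Phi(4^j)\le C\sum_{j\ge1}\psi(\sigma_j)^q .
$$
We have $\sigma_{j+1}\ge2\sigma_j$, and $\psi(\sigma_j)\le2\psi(s)$ for
$\sigma_j\le s\le2\sigma_j$. So $\sum\psi(\sigma_j)\le C\|K\|_p^p$ by the
second relation in \eqref{psi}. As $q>1$, this yields \eqref{strong}.
\end{proof}

We turn to the examples. For subsets $S$, $B$ of a vector space, let
$h(S,B)$ be the logarithm of the least number of translates of $B$ which
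cover $S$. We need the following elementary properties.
\begin{enumerate}
\item[(h1)] $h(S+S',B+B')\le h(S,B)+h(S',B')$.
\item[(h2)] $h(S,B')\le h(S,B)+h(B,B')$.
\item[(h3)] If $S,B^1,\dots,B^l$ are absolutely convex, then
$$h\bigl(S,\,2(S\cap B^1\cap\dots\cap B^l)\bigr)\le\sum_jh(S,B^j).$$
Indeed, intersect the $l$ coverings and pick a point of $S$ in each cell
that meets $S$.
\item[(h4)] $h(B,\ep B)\le2D\log(1+2/\ep)$ for the unit ball $B$ of any
norm on $\C^D$.
\end{enumerate}

Let $V_r=\{x\in\C^D:\ D^{-1}\sum|x_i|^r\le1\}$, and let $V_\infty$ be the
closed unit polydisk. The next lemma is essentially known (see Sch\"utt
\cite{sch} and Carl \cite{c2}). We include the proof, which uses Maurey's
empirical method.

\begin{lemma}\label{l2}
Let $\La\ge1$, and let $U$ be a unitary $D\times D$ matrix.

$(i)$ $h(V_r,\La V_\infty)\le CD\La^{-\beta}$ for $1\le r<\infty$,
$\beta<r$.

$(ii)$ $h(UV_1,\La V_\infty)\le CD\La^{-1/2}$.

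$(iii)$ If all entries of $U$ have modulus $D^{-1/2}$, then
$h(UV_1,\La V_\infty)\le CD\La^{-\beta}$ for every $\beta<2$.
\end{lemma}

\begin{proof}
For an integer $n\ge0$, at most $2^n\binom{2D+n}{n}$ points of $\Z^{2D}$
have $\ell_1$-norm at most $n$. So for real $n>0$ the logarithm of the
number of such points is at most $n\log(2e(1+2D/n))$.

For $x\in V_r$, round the real and imaginary parts of the coordinates
towards zero to multiples of $\La/2$. The error lies in $\La V_\infty$,
and the resulting integer vector has $\ell_1$-norm at most
$2^{r+1}D\La^{-r}$. This proves $(i)$.

The set $UV_1$ is the absolutely convex hull of the columns $v_j$ of
$DU$. Suppose that all $v_j$ lie in $\sqrt D\,V_r$, where $2\le r<\infty$.
We claim that
\begin{equation}\label{maurey}
h(UV_1,\La V_r)\le CD\La^{-\beta},\qquad\beta<2 .
\end{equation}
For $\La\ge\sqrt D$ the left side is zero. Let $\La<\sqrt D$. Each
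$x\in UV_1$ is the mean of a random vector with values among
$0,\pm2v_j,\pm2iv_j$. Since $L_r$ has type $2$, some realization of the
average of $n$ independent copies lies in $x+C\sqrt{D/n}\,V_r$. These
averages are indexed by points of $\Z^{2D}$ of $\ell_1$-norm at most $n$.
Taking $n=\lceil C^2D\La^{-2}\rceil$ gives \eqref{maurey}.

The assumption on $v_j$ always holds with $r=2$. So $(ii)$ follows from
\eqref{maurey}, $(i)$ and (h2), with the intermediate set $\La^{1/2}V_2$.
In case $(iii)$ the assumption holds for all $r$. We then use the
intermediate set $\La^{1-\eta}V_r$, with $\eta$ small and $r>2/\eta$.
\end{proof}

The eigenvalues are produced by the following construction.

\begin{lemma}\label{l3}
Let $Y$ be $\C^D$ with any norm. Let $\Theta(z)=\sum_{j=1}^nA_jz^j$ be a
matrix polynomial which is unitary for $|z|=1$, and let $d$ be the degree
of $\det\Theta$. On the $\ell_1$-sum $X$ of $n$ copies of $Y$ put
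$$
Tx=(0,x_1,\dots,x_{n-1}),\qquad
Kx=\Bigl(2\sum_jA_jx_j,0,\dots,0\Bigr).
$$
Then $\det(I-2\Theta(z))$ has $d$ zeros, all in $|z|\le2^{-1/n}$, and their
reciprocals are eigenvalues of $T+K$. In particular $N(1/(2n))\ge d$.
Moreover, $K(B_X)$ is the set $2\conv\bigcup_jA_jB_Y$, placed in the first
summand.
\end{lemma}

\begin{proof}
Since $T$ is nilpotent, $\det(I-z(T+K))=\det(I-2\Theta(z))$. The identity
$\Theta(z)^{-1}=\sum A_j^*z^{-j}$ holds on the unit circle, and hence for
all $z\neq0$. By the maximum principle, the Euclidean operator norm of
$\Theta(z)^{-1}$ is at most $|z|^{-1}$ for $|z|\ge1$, and at most
$|z|^{-n}$ for $|z|\le1$. So $I-2\Theta=-2\Theta(I-\Theta^{-1}/2)$ is
invertible for $|z|>2^{-1/n}$, and its determinant has degree $d$.
Finally, $2^{1/n}>1+1/(2n)$. The last assertion is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
For each $m=2,4,8,\dots$ we construct a block $(X_m,T_m,K_m)$ by
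Lemma~\ref{l3}. It will satisfy
\begin{equation}\label{block}
h(K_mB_{X_m},\delta B_{X_m})\le CD\,\chi(\delta/\delta_m),\qquad
\chi(\La)=\min(\La^{-p_1},\La^{-p/2}),
\end{equation}
for all $\delta>0$, with a fixed $p_1>p$ and suitable $\delta_m$. By (h2)
and (h4), it is enough to check \eqref{block} for $\delta\ge C\delta_m$.

\medskip
\emph{The blocks for $p<1$.} Let $\nu=2^l$ be the least power of two with
$\nu\ge m^{2/p-2}$. Let $F_2$ be the unitary Fourier matrix of order two.
We use the matrix form of the Golay--Rudin--Shapiro polynomials (cf.\
\cite{ru}),
$$
G(z)=F_2\prod_{i=0}^{l-1}\bigl(\diag(1,z^{2^i})\,F_2\bigr).
$$
It is unitary on the circle, and $\det G=\pm z^{\nu-1}$. By the uniqueness
of binary expansions, each entry of $G$ is a polynomial of degree $\nu-1$
whose coefficients all have modulus $(2\nu)^{-1/2}$. Put $D=m$, $n=m\nu$,
$B_Y=V_\infty$, and
\begin{equation}\label{theta}
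\Theta_m(z)=\diag(z,z^2,\dots,z^m)\cdot\diag\bigl(G(z^m),\dots,G(z^m)\bigr),
\end{equation}
with $m/2$ copies of $G$. The determinant has degree
$$
d=\frac{m(m+1)}2+\frac{m^2(\nu-1)}2\ge\frac{mn}2\ge c\,n^{q(p)},
$$
because $n\le2m^{(2-p)/p}$.

Each coefficient $A_j$ has just two nonzero entries, both in the same row
and of modulus $(2\nu)^{-1/2}$. Hence $K_m$ maps the unit ball into
$\delta_mV_1$, where $\delta_m=3/(m\sqrt\nu)$. Lemma \ref{l2}$(i)$ gives
\eqref{block} with any $p_1\in(p,1)$. Note that $D\le3\delta_m^{-p}$.

\medskip
\emph{The blocks for $p\ge1$.} Let $k=\lfloor p\rfloor$. Since $p<2k$, we
can fix $\beta<2$ and $p_1$ with $p<p_1<\beta k$. Put $n=m$, $D=m^k$, and
regard $\C^D$ as the space of functions on $\{1,\dots,m\}^k$. Let $F$ be
the unitary Fourier matrix of order $m$, with columns $f_1,\dots,f_m$.
Define
$$
A_jx=f_j\otimes x(\,\cdot\,,j),\qquad j=1,\dots,m .
$$
Thus $A_j$ freezes the last variable at $j$ and creates a new first
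variable. The polynomial $\Theta(z)=\sum A_jz^j$ is the product of a
constant unitary matrix and the operator of multiplication by $z^{w_k}$,
where $w_k$ is the last variable. So it is unitary on the circle, and
$d\ge m^{k+1}/2$.

It remains to choose the norm. For $0\le i\le k$ let $U_i$ apply $F$ to
each of the first $i$ variables, and put
$$
B_i=U_i\Bigl\{x:\ m^{-i}\sum_{w_1,\dots,w_i}\ \max_{w_{i+1},\dots,w_k}|x(w)|\le1\Bigr\}.
$$
For $i<k$ we have $A_jU_ix=U_{i+1}(e_j\otimes x(\cdot,j))$, where $e_j$ is
the $j$-th unit vector of $\C^m$. Therefore
\begin{equation}\label{shift}
mA_jB_i\subset B_{i+1},\qquad 0\le i<k .
\end{equation}
Also $U_iV_\infty\subset B_i\subset U_iV_1$, $B_0=V_\infty$ and
$B_k=U_kV_1$. The entries of $U_k$ have modulus $D^{-1/2}$. By Lemma
\ref{l2}, for $\La\ge1$ and all $i,j$,
\begin{equation}\label{pairs}
h(B_i,\La B_j)\le CD\La^{-1/2},\qquad h(B_k,\La B_0)\le CD\La^{-\beta}.
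\end{equation}
Moreover $B_i\subset DB_j$, since $V_1\subset\sqrt D\,V_2\subset DV_\infty$.

We now take a geometric mean of $B_0,\dots,B_{k-1}$, in the manner of
Sparr's interpolation of several spaces \cite{sp}. Let
$a=(a_0,\dots,a_{k-1})$ run over the integer vectors with zero sum, and
write $|a|=-\min a_i$. Put
$$
B_Y=\conv\bigcup_a\ \bigcap_{i=0}^{k-1}2^{a_i}B_i,\qquad
S_a=\bigcap_{i=0}^{k-1}2^{a_i}B_{i+1},\qquad
\Gamma=\conv\bigcup_aS_a .
$$
In both unions the terms with $2^{|a|}\ge D$ are contained in the term
with $a=0$, and we discard them. So $B_Y$ is the unit ball of a norm, and
$\Gamma$ lies in the finite Minkowski sum $\sum_aS_a$. By \eqref{shift},
$K_m$ maps the unit ball into $\delta_m\Gamma$, where $\delta_m=2/m$.

We cover $S_a$ in two ways. Let $l\ge0$ be an integer. The vector
$$(a_{k-1}+(k-1)l,\ a_0-l,\ \dots,\ a_{k-2}-l)$$ has zero sum, and hence
$$
S_a\cap2^{a_{k-1}+kl}B_0\subset2^lB_Y .
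$$
Since $S_a\subset2^{a_{k-1}}B_k$, the second bound in \eqref{pairs} and
(h3) give
\begin{equation}\label{near}
h(S_a,2^{l+1}B_Y)\le CD\,2^{-\beta kl}.
\end{equation}
On the other hand, $S_a\subset2^{-|a|}B_i$ for some $i$, and
$B_0\cap\dots\cap B_{k-1}\subset B_Y$. The first bound in \eqref{pairs},
with $\La=2^{|a|/2}$, and (h3) give
\begin{equation}\label{far}
h(S_a,2^{1-|a|/2}B_Y)\le CD\,2^{-|a|/4}.
\end{equation}
At most $(kj+1)^k$ vectors $a$ satisfy $|a|\le j$. We use \eqref{near} for
$|a|\le8kl$ and \eqref{far} for the other $a$, and add by (h1). The result
is
$$
h\bigl(\Gamma,\,C(l+1)^k2^lB_Y\bigr)\le C(l+1)^kD\,2^{-\beta kl},\qquad
l=0,1,\dots
$$
As $p_1<\beta k$, it follows that $h(\Gamma,\La B_Y)\le CD\La^{-p_1}$ for
$\La\ge C$. This proves \eqref{block}.

\medskip
\emph{The direct sum.} For $p<1$ take one copy of each block, and for
$p\ge1$ take $\lceil m^{p-k}\rceil$ copies. In both cases the number of
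copies times $D$ is at most $C\delta_m^{-p}$, and
$\delta_{2m}\le\delta_m/2$. Let $X$ be the $c_0$-sum of all these spaces,
and let $T$ and $K$ act blockwise. Then $\|T\|=1$. By \eqref{block}, the
sum of $h(K_mB_{X_m},\delta B_{X_m})$ over all blocks is at most
\begin{equation}\label{total}
C\delta^{-p}\sum_m(\delta/\delta_m)^p\chi(\delta/\delta_m)\le C\delta^{-p}.
\end{equation}
In particular, all but finitely many of these covering numbers equal one,
and for such blocks $\|K_m\|\le\delta$ by symmetry. The product of the
coverings shows that $h(KB_X,\delta B_X)\le C\delta^{-p}$ for all
$\delta>0$. Thus $K$ is compact and $\|K\|_{p,\infty}<\infty$.

By Lemma \ref{l3}, the blocks with index $m$ contribute at least
$cn^{q(p)}$ eigenvalues to $N(1/(2n))$. The values $n=n(m)$ tend to
infinity with bounded consecutive ratios, and $N$ is monotone. The theorem
follows.
\end{proof}

\noindent\emph{Remark.} The bounds \eqref{H} and \eqref{weak} involve
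different powers of $\|K\|_{p,\infty}$. For $p<1$, the single block
\eqref{theta} with $\nu=1$ has $\|K\|_{p,\infty}^p\le Cm^{1-p}$ and
$N(1/(2m))\ge m^2/2$. So in a bound which is linear in
$\|K\|_{p,\infty}^p$ and uniform in $K$, the power $t^{-p-1}$ cannot be
improved for any $p>0$.

\begin{proof}[Proof of Theorem \ref{t3}]
Assume $(c)$. For $p<1$, both $(a)$ and $(b)$ follow from Theorem
\ref{t1}. For $p\ge1$, $(a)$ follows from Theorem H, and $(b)$ is obtained
by the argument of \cite{h2}, as follows. Order $\Sigma$ by decreasing
modulus. The inequality of Carl \cite{c1} and Zem\'anek, in the form
stated in \cite[Section 3]{h2}, gives
$$
|\la_n|\le2^{(j-1)/(2n)}e_j(T+K)\le2^{(j-1)/(2n)}(1+e_j(K))
$$
for all $n$ and $j$. Taking the least $j$ with $e_j(K)\le t/2$, we get
$$N(t)\le2t^{-1}\,\#\{i:e_i(K)>t/2\},\qquad 0<t\le1.$$
Hence $\int_0^1t^pN(t)\,dt\le C\|K\|_p^p$, which implies $(b)$.

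If $\alpha<q(p)$, choose $p'<p$ with $q(p')>\alpha$. The operators of
Theorem \ref{t2} for $p'$ have $(e_n(K))\in\ell_p$, and they violate both
$(a)$ and $(b)$.
\end{proof}

\section{Characteristic values of Volterra recurrences}\label{s2}

Let $A_1,A_2,\dots$ be uniformly bounded operators on a complex Banach
space $Y$, and put $A(z)=\sum_{j\ge1}A_jz^j$ for $|z|<1$. The recurrence
$$
y_n=\sum_{j\ge1}A_jy_{n-j},\qquad n\in\Z,
$$
has an exponentially growing solution $y_n=z^{-n}y$ exactly when
$y=A(z)y$ for some $y\ne0$. Such a point $z$ is called a
\emph{characteristic value}.

On $X=\ell_1(\mathbb N;Y)$ consider the operators
$$
Tx=(0,x_1,x_2,\dots),\qquad Kx=\Bigl(\sum_jA_jx_j,0,0,\dots\Bigr).
$$
The eigenvectors of $T+K$ for the eigenvalue $1/z$ are the nonzero
sequences $(y,zy,z^2y,\dots)$ with $y=A(z)y$. We assign to $z$ the
algebraic multiplicity of this eigenvalue. Let $\mathcal N(t)$ be the
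number of characteristic values in $|z|<1-t$.

\begin{theorem}\label{t4}
Suppose that all $A_j$ map $B_Y$ into one closed absolutely convex set $S$,
and that $h(S,\delta B_Y)=O(\delta^{-p})$ as $\delta\to0$, for some $p>0$.
Then $\mathcal N(t)=O(t^{-q(p)})$ as $t\to0$.
\end{theorem}

\begin{proof}
The set $K(B_X)$ lies in $S$, placed in the first summand. So $K$ is
compact and $\|K\|_{p,\infty}<\infty$. Since $\mathcal N(t)\le N(t)$, it
remains to apply Theorem \ref{t1} for $p<1$ and Theorem H for $p\ge1$.
\end{proof}

The new exponent is attained in a classical setting.

\medskip
\noindent\textbf{Example.} Let $Y=C[0,1]$, and suppose that the functions
$A_jy$ are absolutely continuous, with
\begin{equation}\label{bv}
\|A_jy\|_\infty+\operatorname{Var}\,(A_jy)'\le C\|y\|_\infty,\qquad j\ge1 .
\end{equation}
For $\|y\|_\infty\le1$, the real and imaginary parts of $A_jy$ are
differences of uniformly bounded, uniformly Lipschitz convex functions.
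Such a class has $\delta$-entropy $O(\delta^{-1/2})$ in the uniform norm
\cite{br}. So $p=1/2$, and
$$
\mathcal N(t)=O(t^{-4/3}),
$$
whereas Theorem H gives $O(t^{-3/2})$.

To see that $4/3$ is exact, let $Y_m$, $m=2,4,\dots$, be the span of the
$m$ Faber--Schauder hat functions of height one supported on the dyadic
intervals of length $1/m$. The coefficient functionals of this system have
norm at most $2$, and the derivative of each hat in $Y_m$ has variation at
most $8m$. Take $\Theta_m$ from \eqref{theta} with $\nu=m^2$. Let it act on
the $m$ coefficients of level $m$, with values in $Y_m$, and put
$$
A(z)=\sum_m2z^{m^3}\Theta_m(z).
$$
The term with index $m$ involves only the powers $z^j$ with
$m^3<j\le2m^3$, and these ranges are disjoint. For such $j$, the function
$A_jy$ is a single hat from $Y_m$ multiplied by a number of modulus at most
$6\|y\|_\infty/m$. So \eqref{bv} holds.

The subspace $\ell_1(\mathbb N;Y_m)$ is invariant under $T$ and $K$, and
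the perturbation determinant on it is $\det(I-2z^{m^3}\Theta_m(z))$. By
Lemma \ref{l3}, this determinant has at least $m^4$ zeros in
$|z|\le2^{-1/(2m^3)}$. Hence $\mathcal N(1/(4m^3))\ge m^4$, and
$\mathcal N(t)\ge ct^{-4/3}$ for all small $t$.

\end{document}
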